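\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\Out}{\operatorname{Out}}

\title{\bf On Krylov complexity and emergent null translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the late time behaviour of operator growth in large-N theories at finite temperature, assuming only that the 2-pt function is a tempered distribution. We prove that the Krylov position operator, evolved for a time $t$ and multiplied by $2e^{-2\pi t/\beta}$, converges to the generator of the half-sided modular translations associated with the algebra of operators at negative times. For AdS black holes this generator acts on the horizon as the Kruskal null momentum. It follows that the rescaled Krylov complexity $e^{-2\pi t/\beta}K(t)$ always has a limit, which we compute from the spectral function together with all higher moments. The limit is positive if and only if the spectral function satisfies a Szeg\H{o} condition, and this happens if and only if there is a stringy horizon in the sense of Gesteau and Liu. No bulk dual, symmetry or regularity of the Lanczos coefficients is used. We also determine when the null momenta obtained at $t\to\pm\infty$ close an exact Poincar\'e algebra.
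\end{abstract}

\section{Introduction}
\label{sec:intro}

The recursion method \cite{VM} expands a Heisenberg operator in the basis $\cO_n$ obtained by orthonormalizing its nested commutators with the Hamiltonian. Krylov complexity \cite{Parker} is the mean position in this basis,
\begin{equation}
\cO(t)=\sum_{n\ge0}c_n(t)\,\cO_n\,,\qquad K(t)=\sum_{n\ge 0}n\,|c_n(t)|^2\,.
\end{equation}
In many thermal field theories it grows like $e^{2\pi t/\beta}$. The same exponential appears near a black hole horizon, where time evolution is a boost and a null momentum $P$ evolves as
\begin{equation}
P(t)=e^{2\pi t/\beta}\,P\,.
\end{equation}
This coincidence is one form of the proposed correspondence between size and momentum \cite{Susskind,Magan,LMZ}.

Mag\'an and Sim\'on \cite{MS} placed both quantities in the Gelfand-Naimark-Segal (GNS) Hilbert space of a large-N theory. They built Poincar\'e generators from the Fourier modes of $\cO$ and their mirror partners, and observed that the Minkowski energy and $K(t)$ are fixed by the 2-pt function and grow at the same rate. The two remained different measures of growth. Moreover, the generators depend on a choice of phase for each mode, which the mode algebra does not fix.

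There has since been progress on both sides. Leutheusser and Liu \cite{LL} obtained canonical null translations from half-sided modular inclusions \cite{Borchers,Wiesbrock}. Their relation to ergodic properties and to an approximate Poincar\'e algebra was developed in \cite{Gesteau,Ouseph}. Gesteau and Liu \cite{GL} took the existence of such an inclusion as the definition of a stringy horizon, and Cui and Liu \cite{CL} expressed the translations of holographic theories through the bulk Jost function. On the Krylov side, the position operator is a symmetry generator when the chain carries a representation of $SL(2,\R)$ \cite{CMP}, and in such cases its growth matches a bulk momentum \cite{CCMSS}. A near horizon picture of more general chains was given in \cite{Dodelson,Jeong}.

The closest result to ours is due to Dymarsky \cite{Dym}. He considers 2-pt functions that come from a radial wave equation whose potential decays at least as fast as that of a regular horizon. Under technical assumptions, he shows that the Krylov operator differs from a shifted bulk energy by a compact operator. He also shows that $K(t)=Ae^{2\pi t/\beta}+\text{const}+o(1)$, with $A$ an integral involving the Jost function. That argument needs a local bulk equation, and in its domain the Lanczos coefficients are asymptotically smooth. It leaves out stringy correlators, for which no such equation is known, and simple examples whose Lanczos coefficients are staggered \cite{DS,ADS}.

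Our aim is to settle the leading late time behaviour for every thermal 2-pt function that is a tempered distribution. Let $\hat n(t)$ be the Krylov position operator in the Heisenberg picture. Let $\Delta$ and $\Delta_{\rm past}$ be the modular operators of the algebras generated by $\cO$ at all times and at negative times. We prove
\begin{equation}\label{eq:main}
\boxed{\;\lim_{t\to\infty}2e^{-2\pi t/\beta}\,\hat n(t)=\frac{1}{2\pi}\left(\log\Delta_{\rm past}-\log\Delta\right)\equiv P\;}
\end{equation}
in the strong resolvent sense. The left hand side comes from the Gram-Schmidt procedure and the right hand side from modular theory, and there is no adjustable constant between them.

Three consequences follow. First, $A=\lim e^{-2\pi t/\beta}K(t)$ always exists, and we give a formula for it and for all higher moments. Second, $A>0$ exactly when there is a stringy horizon. Third, the recursion method fixes the phase left free in \cite{MS}, and we can decide when the resulting Poincar\'e algebra is exact. Within the class treated in \cite{Dym}, that work is finer than ours, since it also gives the constant term in $K(t)$.

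Mathematically, \eqref{eq:main} is a Szeg\H{o} theorem for polynomials orthogonal with respect to a measure with an exponential tail. Pointwise asymptotics are known for special or analytic weights of this type \cite{KM,Lunt}, but we do not use them. The dichotomy we find is analogous to the one of Bessonov and Denisov \cite{BD}, who showed that the Szeg\H{o} condition governs the propagation of a wave front along a Krein string.

Section~\ref{sec:setup} fixes the set-up. In section~\ref{sec:null} we construct $P$ from the spectral measure. In section~\ref{sec:growth} we derive \eqref{eq:main} from three estimates and work out its consequences, and we close in section~\ref{sec:disc}. Appendix~\ref{app:hardy} states the classical results we use. The three estimates are proved in appendices~\ref{app:approx} and~\ref{app:weak}.

\section{Operator evolution and the spectral measure}
\label{sec:setup}

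Let $\cO(t)$ be a hermitian operator with vanishing thermal one-point function, such as a local operator at a fixed point or one of its real spatial harmonics. Let $\Omega$ be the thermofield double and $\mathcal L$ the Liouvillian, so that $\Delta=e^{-\beta\mathcal L}$. We use the dimensionless variables
\begin{equation}
\tau=\frac{2\pi t}{\beta}\,,\qquad x=-\frac{\beta\mathcal L}{2\pi}=\frac{1}{2\pi}\log\Delta\,,
\end{equation}
and the Wightman inner product $(B,B')=\langle\Delta^{1/4}B\Omega,\Delta^{1/4}B'\Omega\rangle$, as in \cite{Parker,MS}. With $(\cO,\cO)=1$, the KMS condition gives an even probability measure $\mu$ such that
\begin{equation}
(\cO,\cO(t))=\int e^{-i\tau x}\,d\mu(x)\,,\qquad \langle\Omega,\cO\,\cO(t)\Omega\rangle=\int e^{-i\tau x}e^{-\pi x}\,d\mu(x)\,.
\end{equation}
We write $d\mu=w\,dx+d\mu_s$, with $\mu_s$ singular. Our only assumption on $\mu$ is that the second correlator is a tempered distribution. Equivalently,
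\begin{equation}\label{eq:T}
\int\frac{e^{\pi|x|}}{(1+x^2)^m}\,d\mu(x)<\infty\qquad\text{for some integer }m\ge1\,.
\end{equation}
This allows any power law short time singularity, as well as gaps, atoms and singular continuous spectrum.

\paragraph{The Krylov operator.} We identify $\Delta^{1/4}\cO(t)\Omega$ with the function $e^{-i\tau x}$ in $\hh=L^2(\mu)$. Time evolution is then $U_\tau=e^{-i\tau x}$, and the initial operator is the constant function $1$. Polynomials are dense in $\hh$, because $\mu$ has an exponential moment, and the Krylov basis consists of the orthonormal polynomials. Let $\hat n$ have eigenvalue $n$ on the one of degree $n$, and let $\Pi_r$ project onto the polynomials of degree at most $r$. We define
\begin{equation}
X_\tau=2e^{-\tau}\,U_\tau^\dagger\,\hat n\,U_\tau\,,\qquad\text{so that}\qquad e^{-\tau}K(t)=\tfrac12\langle 1,X_\tau1\rangle\,.
\end{equation}

\paragraph{Time band algebras.} At large N, $\cO$ is a generalized free field and $\hh$ is its one-particle space. Smearing with $f(\tau)$ creates the vector $e^{-\pi x/2}\hat f(x)$, where $\hat f(x)=\int f(\tau)e^{-i\tau x}d\tau$. To an interval $I$ of $\tau$ we attach the real subspace
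\begin{equation}
\sH(I)=\overline{\{\,e^{-\pi x/2}\hat f\;:\;f\in C_c^\infty(I)\text{ real}\,\}}\subset\hh
\end{equation}
and the von Neumann algebra $\cM(I)$ generated by its Weyl operators. Two such algebras coincide if and only if the subspaces do \cite{Araki}. A unitary on $\hh$ mapping one subspace onto another maps the algebras onto each other after second quantization. We therefore work in $\hh$ throughout.\footnote{Large-N factorization enters only in this passage from subspaces to algebras. Our statements about $\hat n$ and $K(t)$ hold in any thermal system satisfying \eqref{eq:T}.}

\section{Emergent null translations}
\label{sec:null}

Here we write the half-sided modular translations in terms of $\mu$. Their form was found in \cite{LL} up to a phase, which was identified in \cite{CL} for holographic theories. For a general measure, both the phase and the condition for existence follow from a classical theorem of Krein.

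\subsection{From the spectral measure to a null momentum}

Introduce
\begin{equation}
\gamma(z)=\Gamma(\tfrac12-iz)\,,\qquad d\sigma=\frac{d\mu}{|\gamma(x)|^2}\,,\qquad h(x)=\frac{\cosh\pi x}{\pi}\,w(x)\,,
\end{equation}
so that $h$ is the density of $\sigma$. By \eqref{eq:T} and $\log y\le y$, the positive part of $\log h$ is integrable against $dx/(1+x^2)$. The \emph{Szeg\H{o} condition} is
\begin{equation}\label{eq:S}
\int\frac{\log h(x)}{1+x^2}\,dx>-\infty\,.
\end{equation}
When it holds we define, in the upper half plane,
\begin{equation}\label{eq:D}
D(z)=\exp\left[\frac1{2\pi i}\int\left(\frac1{y-z}-\frac y{1+y^2}\right)\log h(y)\,dy\right],\qquad \Theta(z)=\gamma(z)D(z)\,.
\end{equation}
The boundary values satisfy $|D|^2=h$, $|\Theta|^2=w$ and $D(-x)=\overline{D(x)}$. The function $\Theta$ plays the role of the spectral amplitude of \cite{CL}.

Split $\hh=L^2(w\,dx)\oplus L^2(\mu_s)$. The Mellin transform
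\begin{equation}\label{eq:mellin}
\Theta(x)f(x)=\frac1{\sqrt{2\pi}}\int_0^\infty\psi_f(p)\,p^{-ix}\,\frac{dp}p
\end{equation}
defines a unitary map $f\mapsto\psi_f$ from the first summand onto $L^2(\R_+,dp/p)$. We define $P$ to be multiplication by $p$ on this summand and zero on $L^2(\mu_s)$. If \eqref{eq:S} fails, we set $P=0$. Since $U_\tau$ sends $\psi_f(p)$ to $\psi_f(e^{-\tau}p)$, in all cases
\begin{equation}\label{eq:boost}
P\ge0\,,\qquad U_\tau^\dagger PU_\tau=e^\tau P\,.
\end{equation}

Let $\cE=\{\hat f:f\in C_c^\infty(-\infty,0)\}$, with $f$ complex. Its closure in $L^2(dx)$ is the Hardy space $H^2$ of the upper half plane. Krein's theorem, recalled in appendix~\ref{app:hardy}, gives its closure in $L^2(\sigma)$:
\begin{equation}\label{eq:krein}
\overline{\cE}=\begin{cases}D^{-1}H^2\oplus L^2(\sigma_s)&\text{if \eqref{eq:S} holds,}\\ L^2(\sigma)&\text{otherwise.}\end{cases}
\end{equation}
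By \eqref{eq:mellin}, $\psi_f$ is supported in $p\le s$ if and only if $s^{ix}\Theta f\in H^2$. Also, division by $\gamma$ is unitary from $L^2(\sigma)$ onto $\hh$. Hence, whether or not \eqref{eq:S} holds, the spectral subspaces of $P$ are
\begin{equation}\label{eq:Vs}
V_s\equiv\operatorname{Ran}\mathbf 1_{[0,s]}(P)=\overline{s^{-ix}\gamma^{-1}\cE}\subset\hh\,,\qquad s>0\,.
\end{equation}

\subsection{From the null momentum to the algebra of the past}

We now check that $P$ is the operator in \eqref{eq:main}, by showing
\begin{equation}\label{eq:hsmi}
\sH(-\infty,0)=e^{-iP}\,\sH(\R)\,,\qquad\text{and}\qquad \sH(-\infty,0)\ne\sH(\R)\iff\text{\eqref{eq:S} holds}\,.
\end{equation}

For real $f$ the function $|\hat f|$ is even, so $\|e^{-\pi x/2}\hat f\|^2_\mu=\pi\|\hat f\|^2_\sigma$. Thus $\sH(\R)$ consists of the vectors $e^{-\pi x/2}g$ with $g\in L^2(\sigma)$ and $g(-x)=\overline{g(x)}$. The conjugation $g\mapsto\overline{g(-x)}$ is isometric and preserves $\cE$, so $\sH(-\infty,0)$ is obtained by requiring in addition $g\in\overline\cE$. If \eqref{eq:S} fails, the two subspaces agree by \eqref{eq:krein}, and $P=0$.

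If \eqref{eq:S} holds, their singular components agree. Their absolutely continuous components consist of the vectors $e^{-\pi x/2}\hat\phi/D$, with $\phi$ real in $L^2(\R)$ and $L^2(-\infty,0)$, respectively. Put $\xi=e^{-\tau}$ and $\kappa(\xi)=\xi^{-1/2}\phi(-\log\xi)$. The integral
\begin{equation}
\lim_{\epsilon\downarrow0}\int_0^\infty p^{\frac12-ix}e^{-(\epsilon+i\xi)p}\,\frac{dp}p=e^{-i\pi/4}\,\xi^{-\frac12+ix}\,e^{-\pi x/2}\,\gamma(x)
\end{equation}
shows that the wave function \eqref{eq:mellin} of such a vector is
\begin{equation}
\psi(p)=\sqrt{2\pi p}\;e^{i\pi/4}\int_0^\infty\kappa(\xi)\,e^{-i\xi p}\,d\xi\,.
\end{equation}
This holds first for $\kappa\in C_c^\infty(0,\infty)$, and then for all $\kappa\in L^2(0,\infty)$ by continuity. A real $\kappa$ is determined by $\psi$. The past corresponds to $\kappa$ supported in $\xi\ge1$, and $e^{-iP}$ shifts $\xi$ by one. This proves \eqref{eq:hsmi}.

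It follows that $\Delta_{\rm past}=e^{-iP}\Delta e^{iP}$. Using \eqref{eq:boost},
\begin{equation}\label{eq:cocycle}
\Delta_{\rm past}^{is}\,\Delta^{-is}=\exp\left[i(e^{2\pi s}-1)P\right].
\end{equation}
Thus $P$ generates the half-sided modular translations \cite{Borchers,Wiesbrock}, and \eqref{eq:cocycle} is the precise meaning of the difference of logarithms in \eqref{eq:main}. For an AdS black hole, these translations shift the Kruskal coordinate along the past horizon \cite{LL,CL}.

\section{Operator growth as null momentum}
\label{sec:growth}

\subsection{The Krylov operator at late times}

Our main result is the following. \emph{Assume \eqref{eq:T}. Then, for every $s>0$,}
\begin{equation}\label{eq:proj}
E_\tau\equiv U_\tau^\dagger\,\Pi_{se^\tau/2}\,U_\tau\;\longrightarrow\;\mathbf 1_{[0,s]}(P)\qquad\text{\emph{strongly, as }}\tau\to\infty\,.
\end{equation}
\emph{Consequently $X_\tau\to P$ in the strong resolvent sense. Moreover, for every integer $k\ge1$,}
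\begin{equation}\label{eq:mom}
\langle1,X_\tau^k\,1\rangle\;\longrightarrow\;\langle1,P^k\,1\rangle<\infty\,.
\end{equation}

The proof rests on three estimates.
\begin{itemize}
\item[(I)] For $g\in\cE$ and $s>0$ there are polynomials $q_\tau$, of degree at most $se^\tau/2$, such that $U_\tau^\dagger q_\tau\to s^{-ix}g/\gamma$ in $\hh$.
\item[(II)] Assume \eqref{eq:S}. Let $q_n$ be polynomials of degree at most $n$ with $\int|q_n|^2w\,dx\le1$, where $n\to\infty$ along any sequence. Then every weak limit point of $(2n)^{ix}\Theta q_n$ in $L^2(dx)$ lies in $H^2$.
\item[(III)] There is a constant $C$ such that $\|(1-\Pi_{se^\tau/2})U_\tau1\|^2\le Ce^{-s/2}$ for all $s>0$ and $\tau\ge\log2$.
\end{itemize}
The first says that the first $se^\tau/2$ sites of the chain eventually accommodate every state with $P\le s$. The second says that they accommodate nothing else. The third controls the tail of the wave packet. We prove (I) and (III) in appendix~\ref{app:approx}, and (II) in appendix~\ref{app:weak}.

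\paragraph{Convergence of the projectors.} By (I) and \eqref{eq:Vs}, the distance from any $f\in V_s$ to the range of $E_\tau$ tends to zero. Hence $E_\tau f\to f$. If \eqref{eq:S} fails, then $V_s=\hh$ and \eqref{eq:proj} is proved.

Otherwise, take a unit vector $f\perp V_s$, and let $f'$ be a weak limit of $E_\tau f$ along a sequence $\tau\to\infty$. We have $E_\tau f=e^{i\tau x}q$, where $q$ is a polynomial of norm at most one and degree at most $n=\lfloor se^\tau/2\rfloor$. Therefore
\begin{equation}
s^{ix}\,\Theta\,E_\tau f=\left(\frac{se^\tau}{2n}\right)^{ix}(2n)^{ix}\,\Theta\,q\,.
\end{equation}
The first factor is a unitary multiplier converging strongly to one, so it does not affect weak limits. By (II), $s^{ix}\Theta f'\in H^2$, which means $f'\in V_s$. Every weak limit point of $E_\tau f$ is thus orthogonal to $f$, and $\|E_\tau f\|^2=\langle f,E_\tau f\rangle\to0$. This proves \eqref{eq:proj}.

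\paragraph{Convergence of the operators and moments.} Note that $E_\tau=\mathbf 1_{[0,s]}(X_\tau)$. A continuous function on $[0,\infty)$ vanishing at infinity is a uniform limit of linear combinations of the functions $\mathbf 1_{[0,s]}$. Applying this to the resolvent gives strong resolvent convergence. In particular, the distribution of $X_\tau$ in any fixed state converges weakly to that of $P$. In the state $1$, these distributions have uniformly exponential tails by (III), and \eqref{eq:mom} follows.

Strong resolvent convergence also gives $e^{-iaX_\tau}\to e^{-iaP}$ strongly for every real $a$, and this persists after second quantization. The half-sided translations of the whole large-N Fock space are therefore limits of unitaries generated by the Krylov operator.

\subsection{Growth amplitude and horizons}

Let us evaluate \eqref{eq:mom}, assuming first \eqref{eq:S}. Since $\psi_1$ has all positive moments, the right hand side of \eqref{eq:mellin} for $f=1$ continues analytically to the upper half plane, and it approaches $\Theta(x)$ in $L^2$ at the real axis. The function $\gamma D$ has the same boundary values locally in $L^2$, because $D/(z+i)^m\in H^2$. The two functions coincide, and Plancherel's theorem gives
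\begin{equation}\label{eq:shift}
\langle1,P^k1\rangle=\int|\Theta(x+ik/2)|^2\,dx\,.
\end{equation}
Inserting \eqref{eq:D}, we obtain
\begin{equation}\label{eq:allmom}
\lim_{t\to\infty}e^{-k\tau}\sum_nn^k|c_n(t)|^2=\frac1{2^k}\int dx\,\left|\Gamma\!\left(\tfrac{k+1}2+ix\right)\right|^2\exp\left[\frac k{2\pi}\int\frac{\log h(y)\,dy}{(x-y)^2+k^2/4}\right].
\end{equation}
If \eqref{eq:S} fails, the exponent is $-\infty$ and $P=0$, so the formula still holds. For $k=1$ it reads
\begin{equation}\label{eq:A}
A\equiv\lim_{t\to\infty}e^{-2\pi t/\beta}K(t)=\frac12\int dx\,\frac{\pi x}{\sinh\pi x}\,\exp\left[\frac1{2\pi}\int\frac{\log h(y)\,dy}{(x-y)^2+1/4}\right].
\end{equation}
When $\Theta(z)\propto\Gamma(-iz)/a(z)$ for a Jost function $a$, the case $k=1$ of \eqref{eq:shift} is the amplitude formula of \cite{Dym}.

Combining \eqref{eq:A} with \eqref{eq:hsmi} gives the equivalence
\begin{equation}\label{eq:dich}
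A>0\quad\iff\quad\int\frac{\log h(x)}{1+x^2}\,dx>-\infty\quad\iff\quad\cM(-\infty,0)\ne\cM(\R)\,.
\end{equation}
Up to time reflection, the last condition is the definition of a stringy horizon in \cite{GL}, applied to the operator $\cO$. Without it, $K(t)=o(e^{2\pi t/\beta})$. With it, a fraction $\int w\,dx$ of the operator moves out to $n$ of order $e^{2\pi t/\beta}$, and the remainder stays at $n=o(e^{2\pi t/\beta})$.

In particular, $A=0$ for a mass gap, and for the discrete spectrum below the Hawking-Page temperature. On the other hand, $A>0$ whenever $h$ is bounded below by an inverse power of $1+|x|$. This gives a sharp version of the proposal to use Krylov complexity as an order parameter for deconfinement \cite{AIN}. The criterion cannot be read off from the support and the high frequency tail. For example, the densities $h\propto\exp(-|x|^{-a})$ with $a>0$ share both, yet $A>0$ only for $a<1$.

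\subsection{Examples}

In examples $\Theta$ can often be recognized directly. Let $w\propto|\Theta_1|^2$. Suppose that $\Theta_1/\gamma$ is analytic in a neighbourhood of the closed upper half plane, polynomially bounded on that half plane, and free of zeros in its interior. Suppose also that $\log|\Theta_1(iy)/\gamma(iy)|=o(y)$. Then $\Theta_1/\gamma$ is an outer function, by canonical factorization \cite{Garnett}, and so $\Theta\propto\Theta_1$. Below we write $\nu=-iz$. The limit law is that of $p=2ne^{-\tau}$, and it equals $|\psi_1(p)|^2dp/p$.

\paragraph{Conformal and BTZ correlators.} For $w\propto|\Gamma(\delta+ix)|^2$ with $\delta>0$, Stirling's formula gives $\Theta\propto\Gamma(\delta+\nu)$. Then $\psi_1\propto p^\delta e^{-p}$ and $A=\delta/2$, in agreement with the exact result $K=2\delta\sinh^2(\tau/2)$ \cite{Parker}. For an operator of dimension $\delta$ and momentum $2\pi q/\beta$ in a 2d CFT, the same argument gives
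\begin{equation}
\Theta\propto2^\nu\,\Gamma\!\left(\tfrac{\delta+\nu+iq}2\right)\Gamma\!\left(\tfrac{\delta+\nu-iq}2\right),\qquad\psi_1\propto p^\delta\,\sK_{iq}(p)\,,
\end{equation}
with $\sK$ the modified Bessel function. The mean of this law gives
\begin{equation}
A=\frac{\Gamma(\delta+\frac12)^2\,|\Gamma(\delta+\frac12+iq)|^2}{2\delta\,\Gamma(\delta)^2\,|\Gamma(\delta+iq)|^2}\,,
\end{equation}
which is the value obtained in \cite{Dym} by a different method.

\paragraph{Free massless fields.} A scalar at a fixed point in $d\ge4$ spacetime dimensions has $w\propto|x|^{d-3}/\sinh\pi|x|$. For $d>4$ this lies outside the class treated in \cite{Dym}, where the exponential growth for $d=6$ was observed numerically. Powers of $\nu$ are outer, so $\Theta\propto\nu^{(d-4)/2}\,\Gamma(1+\nu)$, and \eqref{eq:shift} gives
\begin{equation}
A=\frac12\int\frac{(x^2+\frac14)^{(d-2)/2}}{\cosh\pi x}\,dx\bigg/\int\frac{|x|^{d-3}}{\sinh\pi|x|}\,dx\,.
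\end{equation}
This equals $\frac12$, $1$ and $\frac54$ for $d=4$, $6$ and $8$. For $d=6$ the limit law is $8p(p-1)^2e^{-2p}dp$. These theories have no black hole, but the algebra of a half-infinite worldline is a proper subalgebra. By \eqref{eq:dich}, this is the structure detected by the maximal growth found for free fields in \cite{DS}.

\paragraph{Rindler space.} A massive 2d scalar along a uniformly accelerated trajectory has $w\propto\sK_{ix}(M)^2$, where $M$ is the mass divided by the acceleration. Take $\Theta_1=(M/2)^\nu\,\sK_\nu(M)$. Basset's integral gives
\begin{equation}
\frac{\Theta_1}{\gamma}=\frac1{\sqrt\pi}\int_0^\infty\frac{\cos Mu\;du}{(1+u^2)^{\nu+1/2}}\,.
\end{equation}
After one integration by parts this is $O(1+|\nu|)$ for $\operatorname{Re}\nu\ge0$, and it behaves as $\frac12\nu^{-1/2}$ for $\nu\to+\infty$. The zeros of $\sK_\nu(M)$ lie at imaginary $\nu$ \cite{Polya}. Hence $\Theta\propto\Theta_1$, and
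\begin{equation}\label{eq:rindler}
\psi_1\propto e^{-p-M^2/4p}\,,\qquad A=\frac M4\,\frac{\sK_1(2M)}{\sK_0(2M)}\,.
\end{equation}

\subsection{The Poincar\'e algebra}

Complex conjugation $\mathsf C$ on $\hh$ commutes with $\hat n$, reverses time, and exchanges $\sH(-\infty,0)$ with $\sH(0,\infty)$. So the same chain yields a second null momentum,
\begin{equation}
\bar P\equiv\mathsf CP\mathsf C=\lim_{\tau\to-\infty}2e^{\tau}\,U_\tau^\dagger\,\hat n\,U_\tau\,,\qquad \sH(0,\infty)=e^{i\bar P}\,\sH(\R)\,,\qquad U_\tau^\dagger\bar PU_\tau=e^{-\tau}\bar P\,.
\end{equation}
The combinations $(P\pm\bar P)/2$ transform under time evolution as the Minkowski energy and momentum of \cite{MS} do. The remaining Poincar\'e relation is that $P$ and $\bar P$ commute. It holds approximately near the horizon \cite{Ouseph}, and the commutator was expressed through the spectral amplitude in \cite{CL}.

The exact relation is very restrictive. \emph{Assume \eqref{eq:S}. Then $P$ and $\bar P$ commute strongly if and only if $S\equiv\Theta/\overline\Theta=c\,e^{i\alpha x}$ on the real line, for constants $c$ and $\alpha$. In that case $w$ is almost everywhere the square of a real entire function with infinitely many zeros, all of them real.}

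To see this, identify the absolutely continuous subspace with $L^2(dx)$ by $f\mapsto\sqrt wf$. Let $\theta=\arg\Theta$, and let $T_rg(x)=g(x-r)$. By \eqref{eq:mellin},
\begin{equation}\label{eq:PP}
P^{ir}=e^{-i\theta}\,T_r\,e^{i\theta}\,,\qquad\bar P^{ir}=e^{i\theta}\,T_{-r}\,e^{-i\theta}\,,\qquad\bar P^{ir}P^{ir}=\frac{S(x)}{S(x+r)}\,.
\end{equation}
If $S=ce^{i\alpha x}$, then $\bar P=e^{-\alpha}P^{-1}$ on this subspace, and the two commute. Conversely, if they commute, the last multiplier commutes with all $T_{r'}$ and is therefore constant in $x$. It is also a continuous group in $r$, so it equals $e^{-i\alpha r}$ with $\alpha$ real. Hence $Se^{-i\alpha x}$ is translation invariant, and so constant.

In this case $E(z)=c^{-1/2}e^{-i\alpha z/2}\Theta(z)$ has real boundary values, attained locally in $L^2$. It extends by reflection to an entire function with $E^2=w$ on $\R$ and no zeros off $\R$. Since $D/(z+i)^m\in H^2$,
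\begin{equation}
|E(z)|\le|\operatorname{Im}z|^{-1/2}\exp\left[C(1+|z|)\log(2+|z|)\right].
\end{equation}
Averaging over unit discs removes the prefactor, so $E$ has order at most one. If it had finitely many zeros, Hadamard's theorem would make it a polynomial times an exponential. This is impossible for a nonzero element of $L^2(\R)$, which completes the proof.

The Rindler example satisfies the condition, with $P\bar P=M^2/4$. No continuous and strictly positive $w$ does, and this includes the BTZ correlator. In the present notation, the construction of \cite{MS} takes the first formula in \eqref{eq:PP} with a freely chosen phase, and uses a multiple of its inverse as the second null momentum. The choice $\theta=\arg\Theta$ makes the first one equal to the late time limit of the Krylov operator. For continuous and strictly positive $w$, no choice reproduces both $P$ and $\bar P$.

\section{Discussion}
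\label{sec:disc}

We have shown that two of the measures of operator growth compared in \cite{MS}, the position on the Krylov chain and the emergent null momentum, become the same operator at late times. The statement needs only temperedness, so it applies at finite 't~Hooft coupling as well as in the gravity limit. It gives the limiting shape of the Krylov wave packet, the moments \eqref{eq:allmom}, and the characterization \eqref{eq:dich} of stringy horizons by operator growth.

Several questions remain. We obtain no rate of convergence in \eqref{eq:main}. When the Szeg\H{o} condition fails, we show $K(t)=o(e^{2\pi t/\beta})$ but do not determine the actual growth. Finally, the large-N limit is taken before the late time limit. At finite N on a compact space the spectrum is discrete and $A=0$, and it would be interesting to describe the crossover between the two regimes.

\appendix

\section{Hardy spaces and Krein's theorem}
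\label{app:hardy}

Let $d\varpi=dx/(1+x^2)$, and let $\|\cdot\|_\varpi$ be the norm in $L^1(\varpi)$. For real $\ell\in L^1(\varpi)$, let $\Out[\ell]$ be given by the formula for $D$ in \eqref{eq:D}, with $\ell$ in place of $\log h$. It is the unique outer function in the upper half plane that has $|\Out[\ell]|^2=e^\ell$ on $\R$ and is positive at $z=i$. We use three classical results.
\begin{itemize}
\item[(a)] (Smirnov \cite{Garnett}.) If $F$ is bounded and analytic in the upper half plane and $F\Out[\ell]$ has boundary values in $L^2(dx)$, then $F\Out[\ell]\in H^2$.
\item[(b)] (Kolmogorov \cite{Garnett}.) If $\ell_n\to\ell$ in $L^1(\varpi)$, the conjugate functions converge in $\varpi$-measure. Hence the boundary phase of $\Out[\ell_n]$ converges in measure to that of $\Out[\ell]$ on bounded intervals.
\item[(c)] (Krein; see \cite{DM}, chapter 4.) Let $\sigma_1$ be a finite measure with density $h_1$ and singular part $\sigma_{1,s}$. The closed span of $\{e^{iux}:u\ge0\}$ in $L^2(\sigma_1)$ is the whole space if $\log h_1\notin L^1(\varpi)$. Otherwise it is $\Out[\log h_1]^{-1}H^2\oplus L^2(\sigma_{1,s})$.
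\end{itemize}

To deduce \eqref{eq:krein}, take $\sigma_1=(1+x^2)^{-m}\sigma$, which is finite by \eqref{eq:T}. We may enlarge $\cE$ to the Fourier transforms of all Schwartz functions supported in $\tau\le0$ without changing its closure. Multiplication by $(x+i)^m$ maps this larger space onto itself, and maps $L^2(\sigma)$ unitarily onto $L^2(\sigma_1)$. In $L^2(\sigma_1)$ its closure is the closed span in (c). The logarithmic integrals of $h$ and $h_1$ converge together, and then $\Out[\log h_1]$ is a constant multiple of $D/(z+i)^m$. This gives \eqref{eq:krein}.

\section{Polynomial approximation}
\label{app:approx}

We use the Meixner-Pollaczek generating function, which underlies the solvable chain of \cite{Parker}:
\begin{equation}
F(x,\zeta)=\frac1{\sqrt{1-\zeta^2}}\left(\frac{1-\zeta}{1+\zeta}\right)^{ix}=\sum_{n\ge0}\sm_n(x)\,\zeta^n\,,\qquad|\zeta|<1\,.
\end{equation}
Each $\sm_n$ is a polynomial of degree at most $n$. We need three properties. First, $(1-\zeta)/(1+\zeta)$ has positive real part, so for real $x$
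\begin{equation}\label{eq:Fbound}
|F(x,\zeta)|\le(1-|\zeta|^2)^{-1/2}\,e^{\pi|x|/2}\,.
\end{equation}
Second, $(1-\zeta^2)\,\partial_\zeta F=(\zeta-2ix)F$ gives
\begin{equation}\label{eq:rec}
2ix\,\sm_n=n\,\sm_{n-1}-(n+1)\,\sm_{n+1}\,.
\end{equation}
Third, for fixed real $x$, Darboux's method \cite{Szego} applied at $\zeta=\pm1$ gives
\begin{equation}\label{eq:darboux}
\sm_n(x)=\frac{(2n)^{-\frac12-ix}}{\gamma(x)}+(-1)^n\,\frac{(2n)^{-\frac12+ix}}{\gamma(-x)}+O(n^{-3/2})\,.
\end{equation}

\paragraph{A uniform bound.} For $0<\epsilon\le1$ and smooth $\eta$ on $\R$ with all the following norms finite, define
\begin{equation}
Q_\epsilon[\eta](x)=\sqrt\epsilon\,\sum_{n\ge0}\eta(n\epsilon)\,\sm_n(x)\,,\qquad\|\eta\|_k=\max_{j\le k}\;\sup_{p\in\R}\,(1+|p|)^k\,e^{p/2}\,|\eta^{(j)}(p)|\,.
\end{equation}
We claim that, with $C_k$ independent of $\epsilon$,
\begin{equation}\label{eq:Qbound}
|Q_\epsilon[\eta](x)|\le C_k\,\|\eta\|_{k+1}\,(1+|x|)^{-k}\,e^{\pi|x|/2}\,.
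\end{equation}

For $k=0$, write $e^{p/2}\eta(p)=\int a(u)e^{iup}du$. The $L^2$ norms of $e^{p/2}\eta$ and its derivative are at most $C\|\eta\|_1$. By Cauchy-Schwarz and Plancherel, so is $\int|a|\,du$. Then
\begin{equation}
Q_\epsilon[\eta](x)=\sqrt\epsilon\int a(u)\,F\big(x,e^{-\epsilon/2+i\epsilon u}\big)\,du\,,
\end{equation}
and the claim follows from \eqref{eq:Fbound} and $1-e^{-\epsilon}\ge\epsilon/2$.

For larger $k$, summation by parts in \eqref{eq:rec} gives
\begin{equation}
2ix\,Q_\epsilon[\eta]=Q_\epsilon[R_\epsilon\eta]\,,\qquad R_\epsilon\eta(p)=\eta(p+\epsilon)+p\int_{-1}^1\eta'(p+r\epsilon)\,dr\,.
\end{equation}
There is no boundary term at $n=0$. Since $\|R_\epsilon\eta\|_k\le C_k\|\eta\|_{k+1}$ uniformly in $\epsilon$, iterating $k$ times proves \eqref{eq:Qbound}. For $k=m$, the right hand side of \eqref{eq:Qbound} belongs to $\hh$ by \eqref{eq:T}.

\paragraph{Proof of (I).} Set $\epsilon=2e^{-\tau}$. If $g=\hat f$, the function $\eta(p)=\sqrt{2/p}\,f(\log(p/s))$ lies in $C_c^\infty(0,s)$ and satisfies
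\begin{equation}
\frac1{\sqrt2}\int\eta(p)\,p^{-\frac12-ix}\,dp=s^{-ix}g(x)\,.
\end{equation}
The polynomial $q_\tau=Q_\epsilon[\eta]$ has degree at most $s/\epsilon=se^\tau/2$. Fix $x$ and insert \eqref{eq:darboux}, noting that only $n$ comparable to $1/\epsilon$ contribute. The error term contributes $O(\epsilon)$. So does the alternating term, after pairing consecutive values of $n$. The first term gives a Riemann sum, and
\begin{equation}
e^{i\tau x}q_\tau(x)=\frac{\epsilon}{\sqrt2\,\gamma(x)}\sum_{n\ge1}\eta(n\epsilon)\,(n\epsilon)^{-\frac12-ix}+O(\epsilon)\;\longrightarrow\;\frac{s^{-ix}g(x)}{\gamma(x)}\,.
\end{equation}
This holds at every real $x$. By \eqref{eq:Qbound} and dominated convergence, it holds in $\hh$.

\paragraph{Proof of (III).} Keep $\epsilon=2e^{-\tau}\le1$ and put $\zeta=\tanh(\tau/2)$. Then
\begin{equation}
e^{-i\tau x}=\sqrt{1-\zeta^2}\,F(x,\zeta)\,,\qquad1-\zeta^2\le2\epsilon\,,\qquad\zeta=e^{-c\epsilon}\quad\text{with }1\le c\le\log3\,.
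\end{equation}
Fix a smooth $\chi$ that vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$. Let $\eta_s(p)=e^{-cp}\chi(p-s+1)$. The difference
\begin{equation}
e^{-i\tau x}-\sqrt{(1-\zeta^2)/\epsilon}\;Q_\epsilon[\eta_s](x)
\end{equation}
contains only terms with $n\epsilon<s$, so it is a polynomial of degree less than $se^\tau/2$. Since $\|\eta_s\|_{m+1}\le Ce^{-s/4}$, the bound \eqref{eq:Qbound} shows that $U_\tau1$ lies within $Ce^{-s/4}$ of this polynomial in $\hh$. This is (III).

\section{Weak limits of polynomials}
\label{app:weak}

Here we prove (II). The obstacle is that $\gamma$ grows faster than exponentially in the upper half plane, so $(2n)^{iz}\Theta q_n$ is not itself in $H^2$. We will construct a function that is in $H^2$ and has the same weak limits. Restricting to an interval whose length is proportional to the degree is a standard idea for exponential weights \cite{LS}. Averaging over the endpoint of the interval lets us do so without any regularity of $w$.

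Let $\Gamma_0(z)=\exp[-iz\log(-iz)+iz]$, with the principal logarithm, so that $|\Gamma_0(x)|=e^{-\pi|x|/2}$. By Stirling's formula, $\gamma/\Gamma_0$ and its reciprocal are bounded in the upper half plane. Hence this ratio is outer, and it is positive at $z=i$. Therefore
\begin{equation}
\Theta=\Gamma_0\,\Out[L]\,,\qquad L(x)=\pi|x|+\log w(x)\in L^1(\varpi)\,.
\end{equation}
For $b\ge1$ we use the map
\begin{equation}
z_b(u)=\frac u{1+u^2/4b^2}\,.
\end{equation}
It takes the real line twice over $[-b,b]$, and it tends to the identity in $C^1$ on bounded intervals as $b\to\infty$.

\paragraph{Choosing the endpoint.} We first find $b_n$ with $b_n/n\to1$ such that
\begin{equation}\label{eq:ell}
\ell_n\equiv L\circ z_{b_n}+\log|z_{b_n}'|\;\longrightarrow\;L\qquad\text{in }L^1(\varpi)\,.
\end{equation}
The two preimages $u_\pm$ of a point $0<|x|<b$ satisfy
\begin{equation}
|x|\le|u_-|\le2|x|\,,\qquad|u_+|\ge\frac{2b^2}{|x|}\,,\qquad\left|\frac{du_\pm}{dx}\right|=\frac{|u_\pm|}{|x|\sqrt{1-x^2/b^2}}\,.
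\end{equation}
Changing variables, for any $\Lambda\in L^1(\varpi)$,
\begin{equation}
\|\Lambda\circ z_b\|_\varpi\le3\int_{-b}^b\frac{|\Lambda(x)|}{\sqrt{1-|x|/b}}\,d\varpi(x)\,.
\end{equation}
Averaging over $b$ removes the endpoint singularity. For $0<\delta\le1$,
\begin{equation}\label{eq:avg}
\frac1{\delta n}\int_n^{(1+\delta)n}\|\Lambda\circ z_b\|_\varpi\,db\le\frac9{\sqrt\delta}\,\|\Lambda\|_\varpi\,.
\end{equation}
If $\Lambda$ is continuous with compact support, then $\|\Lambda\circ z_b-\Lambda\|_\varpi\to0$ by bounded convergence. Approximate $L$ by such functions and apply \eqref{eq:avg} to the remainder. It follows that, for each fixed $\delta$, the average of $\|L\circ z_b-L\|_\varpi$ over $[n,(1+\delta)n]$ tends to zero. Letting $\delta\to0$ slowly enough with $n$, we can choose $b_n$ with $b_n/n\to1$ and $\|L\circ z_{b_n}-L\|_\varpi\to0$.

For the second term in \eqref{eq:ell}, write $\log|z_b'(u)|=j(u/2b)$, with $j(r)=\log\big(|1-r^2|/(1+r^2)^2\big)$. Its norm is at most $\frac1{2b}\int|j(r)|\,r^{-2}dr$. The integral is finite, so this term tends to zero. This proves \eqref{eq:ell}, and from now on $b=b_n$.

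\paragraph{A function in the Hardy space.} Define
\begin{equation}
B(u)=\frac{2b+iu}{2b-iu}\,,\qquad\Phi(u)=-iz_b(u)\log\frac{-iu}{2b}\,,\qquad G_n=(q_n\circ z_b)\,B^n\,e^\Phi\,\Out[\ell_n]\,.
\end{equation}
The only pole of $z_b$ in the upper half plane is the simple pole at $u=2ib$. Both $B$ and the logarithm vanish there, and $z_b=O(1/u)$ at infinity. Hence $(q_n\circ z_b)B^n$ and $\Phi$ are bounded and analytic in the upper half plane. On the real axis $|B|=1$ and $\operatorname{Re}\Phi=-\pi|z_b|/2$. Therefore
\begin{equation}
\int|G_n|^2\,du=\int|q_n(z_b)|^2\,w(z_b)\,|z_b'|\,du=2\int_{-b}^b|q_n|^2\,w\,dx\le2\,.
\end{equation}
By (a) of appendix~\ref{app:hardy}, $G_n\in H^2$.

\paragraph{Comparing the two sequences.} Let $g_n=(2n)^{ix}\Theta q_n$, whose $L^2$ norm is at most one. For real $u$, the number $z=z_b(u)$ has the same sign as $u$. The definitions then give
\begin{equation}
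G_n(u)=|z_b'(u)|^{1/2}\,g_n(z)\,Y_n(u)\,,\qquad Y_n(u)=\left[B(u)^n\,e^{-iz}\left(\frac{bz}{nu}\right)^{iz}\right]\frac{\operatorname{ph}\Out[\ell_n](u)}{\operatorname{ph}\Out[L](z)}\,,
\end{equation}
where $\operatorname{ph}F=F/|F|$. In particular $|Y_n|=1$.

The bracket tends to one pointwise, because $z\to u$, $b/n\to1$ and $B(u)^n=\exp[2in\arctan(u/2b)]\to e^{iu}$. On bounded intervals, the numerator of the last factor converges in measure to $\operatorname{ph}\Out[L](u)$, by \eqref{eq:ell} and (b). The denominator does too, since it is a fixed bounded function composed with maps tending to the identity in $C^1$. Thus $Y_n\to1$ in measure on bounded intervals.

Let $\varphi$ be continuous with compact support, so that $(Y_n-1)\varphi\to0$ in $L^2$. For large $n$ its support lies in the branch $u=u_-(x)$, and Cauchy-Schwarz gives
\begin{equation}
\int G_n\,\varphi\,du=\int g_n(x)\,\varphi(u_-(x))\,|u_-'(x)|^{1/2}\,dx+o(1)=\int g_n\,\varphi\,dx+o(1)\,.
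\end{equation}
Both sequences are bounded in $L^2$, so $G_n-g_n\to0$ weakly. Since $H^2$ is weakly closed, every weak limit point of $g_n$ lies in $H^2$. This proves (II).

\begin{thebibliography}{99}

\bibitem{VM} V.~S.~Viswanath and G.~M\"uller, \emph{The Recursion Method}, Springer (1994).

\bibitem{Parker} D.~E.~Parker, X.~Cao, A.~Avdoshkin, T.~Scaffidi and E.~Altman, ``A universal operator growth hypothesis,'' arXiv:1812.08657.

\bibitem{Susskind} L.~Susskind, ``Why do things fall?,'' arXiv:1802.01198.

\bibitem{Magan} J.~M.~Mag\'an, ``Black holes, complexity and quantum chaos,'' arXiv:1805.05839.

\bibitem{LMZ} H.~W.~Lin, J.~Maldacena and Y.~Zhao, ``Symmetries near the horizon,'' arXiv:1904.12820.

\bibitem{MS} J.~M.~Mag\'an and J.~Sim\'on, ``On operator growth and emergent Poincar\'e symmetries,'' arXiv:2002.03865.

\bibitem{LL} S.~Leutheusser and H.~Liu, ``Emergent times in holographic duality,'' arXiv:2112.12156.

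\bibitem{Borchers} H.-J.~Borchers, ``The CPT theorem in two-dimensional theories of local observables,'' Commun. Math. Phys. \textbf{143} (1992) 315.

\bibitem{Wiesbrock} H.-W.~Wiesbrock, ``Half-sided modular inclusions of von Neumann algebras,'' Commun. Math. Phys. \textbf{157} (1993) 83.

\bibitem{Gesteau} E.~Gesteau, ``Emergent spacetime and the ergodic hierarchy,'' arXiv:2310.13733.

\bibitem{Ouseph} S.~Ouseph, K.~Furuya, N.~Lashkari, K.~L.~Leung and M.~Moosa, ``Local Poincar\'e algebra from quantum chaos,'' arXiv:2310.13736.

\bibitem{GL} E.~Gesteau and H.~Liu, ``Toward stringy horizons,'' arXiv:2408.12642.

\bibitem{CL} W.~Cui and H.~Liu, ``Black hole singularity spectroscopy from half-sided modular translations,'' arXiv:2612.49208.

\bibitem{CMP} P.~Caputa, J.~M.~Mag\'an and D.~Patramanis, ``Geometry of Krylov complexity,'' arXiv:2109.03824.

\bibitem{CCMSS} P.~Caputa, B.~Chen, R.~W.~McDonald, J.~Sim\'on and B.~Strittmatter, ``Spread complexity rate as proper momentum,'' arXiv:2410.23334.

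\bibitem{Dodelson} M.~Dodelson, ``Black holes from chaos,'' arXiv:2501.06170.

\bibitem{Jeong} H.-S.~Jeong, ``On the near-horizon interpretation of Krylov dynamics,'' arXiv:2602.11627.

\bibitem{Dym} A.~Dymarsky, ``Krylov holography,'' arXiv:2612.50990.

\bibitem{DS} A.~Dymarsky and M.~Smolkin, ``Krylov complexity in conformal field theory,'' arXiv:2104.09514.

\bibitem{ADS} A.~Avdoshkin, A.~Dymarsky and M.~Smolkin, ``Krylov complexity in quantum field theory, and beyond,'' arXiv:2212.14429.

\bibitem{KM} T.~Kriecherbauer and K.~T-R~McLaughlin, ``Strong asymptotics of polynomials orthogonal with respect to Freud weights,'' Int. Math. Res. Not. (1999) 299.

\bibitem{Lunt} O.~Lunt, T.~Kriecherbauer, K.~T-R~McLaughlin and C.~von~Keyserlingk, ``Emergent random matrix universality in quantum operator dynamics,'' arXiv:2504.18311.

\bibitem{BD} R.~Bessonov and S.~Denisov, ``Szeg\H{o} condition, scattering, and vibration of Krein strings,'' arXiv:2203.07132.

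\bibitem{Araki} H.~Araki, ``A lattice of von Neumann algebras associated with the quantum theory of a free Bose field,'' J. Math. Phys. \textbf{4} (1963) 1343.

\bibitem{AIN} T.~Anegawa, N.~Iizuka and M.~Nishida, ``Krylov complexity as an order parameter for deconfinement phase transitions at large N,'' arXiv:2401.04383.

\bibitem{Garnett} J.~B.~Garnett, \emph{Bounded Analytic Functions}, Academic Press (1981), chapters II and III.

\bibitem{Polya} G.~P\'olya, ``Bemerkung \"uber die Integraldarstellung der Riemannschen $\xi$-Funktion,'' Acta Math. \textbf{48} (1926) 305.

\bibitem{DM} H.~Dym and H.~P.~McKean, \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem}, Academic Press (1976).

\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., AMS (1975), section 8.4.

\bibitem{LS} D.~S.~Lubinsky and E.~B.~Saff, \emph{Strong Asymptotics for Extremal Polynomials Associated with Weights on $\R$}, Lecture Notes in Mathematics 1305, Springer (1988).

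\end{thebibliography}

\end{document}
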